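# A short proof of the oracle theorem for diverse solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashok, Chatterjee, Nandi, Saurabh and Tiwari showed that $r$ diverse solutions of size at most $k$ can be found, for any consistently diverse objective, with $r(2kr)^{kr}$ calls to a forbidden-set oracle. We give a short, self-contained proof with better bounds. It lists candidate solutions by a search that ignores the objective, and then exchanges one solution at a time. As a supplement, we show that skipping calls whose answer is already known leaves $O\big(\binom{kr}{k}\big)$ calls. For even $k$, this is optimal up to a constant factor among deterministic black-box algorithms.

## 1. Introduction

### The problem

An instance $I$ determines a finite universe $U$, computable in polynomial time, and a family $\mathcal F\subseteq 2^U$ of feasible sets. We are also given sizes $k_1,\dots,k_r$. Throughout, put
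$$k=\max_i k_i\ge 1,\qquad q=k(r-1).$$
A tuple $(X_1,\dots,X_r)\in\mathcal F^r$ is *admissible* if $|X_i|=k_i$ for all $i$. For a function $\mathbb D:(2^U)^r\to\mathbb Z_{\ge0}$ and a threshold $b$, the *diversity problem* asks whether some admissible tuple has $\mathbb D(X_1,\dots,X_r)\ge b$.

A set *avoids* another if the two are disjoint. The *oracle*, called on $(s,F)$, returns a feasible set of size $s$ that avoids $F$, or $\bot$ if there is none. The *parameter* of the call is $s+|F|$.

**Definition** ([1]). The function $\mathbb D$ is *consistently diverse* if $\mathbb D(A_1,\dots,A_r)\le \mathbb D(J_1,\dots,J_r)$ whenever there are decompositions $A_j=B_j\uplus C_j$ and $J_j=K_j\uplus L_j$ such that:

1. $K_j\subseteq B_j$ and $|A_j|=|J_j|$ for all $j$;
2. the sets $L_1,\dots,L_r$ are pairwise disjoint;
3. every $L_j$ avoids $B_1\cup\dots\cup B_r$.

Examples are the sum of pairwise Hamming distances, their minimum, and the size of the union. Statements about running time assume that $\mathbb D$ can be evaluated in polynomial time. The notation $O^*$ hides factors polynomial in $|I|+k+r$.

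The main theorem of [1] is the following.

**Theorem A** (Ashok et al.). *For consistently diverse $\mathbb D$, the diversity problem can be solved with at most $r(2kr)^{kr}$ oracle calls, each with parameter at most $k+2kr$. Consequently, if the oracle problem is fixed-parameter tractable (FPT) in $s+|F|$, then the diversity problem is FPT in $k+r$.*

### Previous work

The only proof of Theorem A that I know is the original one. It passes to a more general problem whose instances carry $r$ partial solutions. At each node of a recursion, a greedy phase tries to build a whole tuple, and either succeeds, rejects, or produces a hitting set on which to branch. One lemma compares the greedy tuple with a hypothetical solution in all coordinates at once. A second proves a "permissive" correctness guarantee by induction on a measure. The base case is handled separately by membership tests.

Two related results do not imply Theorem A.

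* Kumabe [7] introduced the oracle and proved fixed-parameter tractability for the max-min and max-sum Hamming objectives. He builds a sparsifier using the sunflower lemma. As noted in [1], the resulting bound on calls is doubly exponential.
* Baste, Robin and Voge [2] treat general "naturally diverse" objectives. They also branch on tuples of partial solutions. They make $2^{O(k^2r^2)}$ calls to an oracle that can force elements as well as forbid them.

### What is new

The main contribution is the proof, in Section 2, of the following strengthening of Theorem A.

**Theorem 1.** *For consistently diverse $\mathbb D$, one can find an admissible tuple maximizing $\mathbb D$, or report that no admissible tuple exists, with at most $r(k+1)^{k(r-1)}$ oracle calls, each with parameter at most $kr$. The time spent outside the oracle is FPT in $k+r$.*

Theorem A follows by comparing the maximum with $b$, since $(k+1)^{k(r-1)}\le(2kr)^{kr}$ and $kr\le k+2kr$. The proof needs no auxiliary problem, partial solutions, greedy phase or membership tests, and it uses no outside result.

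The remaining sections are not needed for Theorem A. Section 3 adds one rule to the algorithm and also improves on the running-time bound of [1]. Section 4 gives the nearly optimal number of calls. Our algorithm stores lists whose size is exponential in the parameters, whereas the recursion of [1] can run in polynomial space. Theorem A makes no claim about space.

**Sources of the ideas.** The search below is Monien's construction of representative families [8]. In oracle form it is the fault-tolerant lookup tree of Bilò et al. [3]. Moving a tuple into a small subfamily one entry at a time, and then searching exhaustively, is Kumabe's plan [7]. Monotonicity under a single exchange is essentially the natural diversity of [2]. The new observation is that Monien's tree already provides the subfamily required, for every consistently diverse objective at once.

## 2. Proof of Theorem 1

**Algorithm.** For each $s\in\{k_1,\dots,k_r\}$, start with $\mathcal R_s=\emptyset$ and run $\mathrm{Visit}(\emptyset)$.

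> $\mathrm{Visit}(F)$:
>
> 1. Call the oracle on $(s,F)$. If the answer is $\bot$, return.
> 2. Add the answer $Y$ to $\mathcal R_s$.
> 3. If $|F|<q$, run $\mathrm{Visit}(F\cup\{e\})$ for each $e\in Y$.

Output a tuple maximizing $\mathbb D$ in $\mathcal R_{k_1}\times\dots\times\mathcal R_{k_r}$. If this product is empty, report that no admissible tuple exists.

**Cost.** There are at most $r$ recursion trees. Each has depth at most $q$ and at most $k$ children per node, so it has at most $1+k+\dots+k^q\le(k+1)^q$ nodes. Hence there are at most $r(k+1)^q$ calls, each with $s+|F|\le k+q=kr$. The final step examines at most $(k+1)^{qr}$ tuples, all admissible.

**Correctness.** We show that in any admissible tuple $(X_1,\dots,X_r)$, any one entry $X_i$ can be replaced by a member of $\mathcal R_{k_i}$ without decreasing $\mathbb D$. Doing this for $i=1,\dots,r$ in turn transforms an optimal tuple into an optimal tuple that the algorithm examines.

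Let $G=(X_1\cup\dots\cup X_r)\setminus X_i$, so $|G|\le q$. Let $F$ be a largest subset of $G$ visited in the search for $s=k_i$. It exists because $\emptyset$ is visited. Since $X_i$ avoids $F$, that visit produced a set $Y\in\mathcal R_{k_i}$. This $Y$ avoids all of $G$. Indeed, if $e\in Y\cap G$, then $e\notin F$, so $|F|<|G|\le q$ and the larger subset $F\cup\{e\}$ of $G$ was visited too.

Let $(J_1,\dots,J_r)$ be the tuple with $X_i$ replaced by $Y$. In the definition of consistent diversity, take
$$A_j=B_j=X_j,\qquad C_j=\emptyset,\qquad K_j=J_j\cap X_j,\qquad L_j=J_j\setminus X_j .$$
Condition 1 holds because $|Y|=|X_i|$. Conditions 2 and 3 hold because only $L_i=Y\setminus X_i$ can be nonempty, and it avoids $X_i\cup G=B_1\cup\dots\cup B_r$. So the replacement does not decrease $\mathbb D$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. Supplement: the running time

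Theorem A asserts only FPT time, but the algorithm of [1] spends $O^*((2kr)^{kr})$ time outside the oracle. To improve on this as well, add one rule to line 1 of Visit.

> **Rule (a).** If some member of $\mathcal R_s$ already avoids $F$, use it as the answer instead of calling the oracle.

This is an answer the oracle could have given, so the proof in Section 2 is unaffected.

**Proposition 2.** *With Rule (a), the algorithm spends $O^*((kr)^{kr})$ time outside the oracle.*

As is usual for representative families (see [4]), we bound the lists by counting set pairs. Call a sequence $(Y_1,F_1),\dots,(Y_m,F_m)$ an *$(s,q)$-skew system* if
$$|Y_t|\le s,\quad |F_t|\le q,\quad Y_t\cap F_t=\emptyset\quad\text{for all }t,\qquad Y_t\cap F_u\ne\emptyset\quad\text{for all }t<u .$$
The following weak form of the skew Bollobás inequality suffices.

**Lemma 3.** *An $(s,q)$-skew system has length $m\le(q+1)^s$.*

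*Proof.* We use induction on $s$. If $s=0$, then $m\le1$. Otherwise, every $Y_t$ with $t<m$ contains some $e\in F_m$. For fixed $e$, the pairs $(Y_t\setminus\{e\},F_t)$ with $e\in Y_t$ form an $(s-1,q)$-skew system, since none of these $F_t$ contains $e$. Hence $m\le1+q(q+1)^{s-1}\le(q+1)^s$. ∎

*Proof of Proposition 2.* List the members of $\mathcal R_s$ in order of insertion, each paired with the forbidden set that produced it. By Rule (a), this is an $(s,q)$-skew system. Thus $|\mathcal R_s|\le(q+1)^s\le(kr)^k$, and the final step examines at most $(kr)^{kr}$ tuples. There are at most $r(q+1)k^q$ visits, each scanning one list. They take total time $O^*(k^q(kr)^k)\le O^*((kr)^{kr})$. ∎

## 4. Supplement: the optimal number of calls

Here we use one published result, the sharp form of Lemma 3 due to Frankl [5] and Kalai [6]:

> *An $(s,q)$-skew system has length at most $\binom{s+q}{s}$.*

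It is usually stated with $|Y_t|=s$ and $|F_t|=q$. Padding each set with its own new elements gives the form above.

**Theorem 4.**

1. *The task of Theorem 1 can be solved with at most $\binom{kr+1}{k}$ calls, each with parameter at most $kr$, and $O^*((2kr)^{kr})$ further time. If all $k_i$ equal $k$, then $\binom{kr}{k}$ calls suffice.*
2. *Let $k$ be even and $r\ge2$. Every deterministic algorithm for the diversity problem that accesses $\mathcal F$ only through the oracle needs at least $\frac12\binom{kr}{k}$ calls in the worst case. This holds with all $k_i=k$, for the consistently diverse function $\mathbb D=|X_1\cup\dots\cup X_r|$.*

For $r\ge2$ we have $\binom{kr+1}{k}<2\binom{kr}{k}\le2(\mathrm e r)^k$. So the two bounds differ by a factor less than 4, and for fixed $k$ the number of calls is polynomial in $r$.

*Proof of part 1.* Fix $s$. Say that a set $H$ is *refused* once the oracle has answered $\bot$ on $(s,H)$. When Rule (a) does not apply, use the following rule.

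> **Rule (b).** Look for a set $Z\subseteq U$ of size at most $s$ that avoids $F$ and meets every set refused so far. If there is one, call the oracle. Otherwise use $\bot$ as the answer.

Any feasible $s$-set avoiding $F$ would be such a $Z$. So all answers remain correct, and Section 2 still applies.

Associate a pair with each call actually made: $(Y,F)$ if it returned $Y$, and $(Z,F)$ if it returned $\bot$. List the successful calls in chronological order, followed by the refused calls in reverse chronological order. The two sets in each pair are disjoint. The first set of a pair meets the second set of every pair later in the list:

* for two successful calls, by Rule (a);
* for a successful call and a refused call, because every feasible $s$-set meets every refused set;
* for two refused calls, by the choice of $Z$.

The list is therefore an $(s,q)$-skew system, and at most $\binom{q+s}{s}$ calls are made for size $s$. For $s=k$ this is $\binom{kr}{k}$. In general the total is at most
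$$\sum_{s=0}^k\binom{q+s}{s}=\binom{kr+1}{k}.$$

To find $Z$, start from $\emptyset$. While some refused set $H$ is missed and $|Z|<s$, branch on which element of $H\setminus F$ to add. This search has at most $(q+1)^s\le(kr)^k$ nodes, each scanning at most $\binom{kr}{k}\le2^{kr}$ refused sets. Over all visits, the additional time is $O^*(k^q(kr)^k2^{kr})\le O^*((2kr)^{kr})$. ∎

*Proof of part 2.* The size of the union is consistently diverse because, in the notation of the definition,
$$\Big|\bigcup_j J_j\Big|=\Big|\bigcup_j K_j\Big|+\sum_j|L_j|=\Big|\bigcup_j K_j\Big|+\sum_j|A_j\setminus K_j|\ge\Big|\bigcup_j A_j\Big|.$$
Take $|U|=b=kr$. The question is then whether $U$ can be partitioned into feasible $k$-sets. We use the standard parity obstruction to such partitions.

For a set $P\subseteq U$ of odd size, call a $k$-set $X$ *odd* or *even* according to the parity of $|X\cap P|$. Each $X$ is odd for exactly half of the choices of $P$: toggling in $P$ one fixed element of $X$ and one outside $X$ exchanges the two cases. By averaging, we can fix $P$ so that at least $\frac12\binom{kr}{k}$ sets are odd.

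Let $\mathcal F_0$ consist of the even $k$-sets. It is a no-instance, since $|P|$ is odd. For every odd $X$, however, $\mathcal F_0\cup\{X\}$ is a yes-instance. To see this, note that $P\setminus X$ and $U\setminus(P\cup X)$ both have even size. Split each into pairs, and group the pairs $k/2$ at a time. This partitions $U\setminus X$ into even $k$-sets.

Run the algorithm on $\mathcal F_0$. For each odd $X$, some answer it receives must be invalid for $\mathcal F_0\cup\{X\}$. That answer can only be $\bot$, on a call $(k,F)$ with $F\cap X=\emptyset$.

We claim that $F=U\setminus X$. Suppose some $e$ lies outside $F\cup X$. Since $|X\cap P|$ is odd and $k$ is even, $X$ has elements both inside and outside $P$. Replacing a suitable one by $e$ gives an even $k$-set avoiding $F$, which contradicts the answer $\bot$. So the algorithm makes the call $(k,U\setminus X)$ for every odd $X$. ∎
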